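# Path Degeneracy and Recursive Maximum Likelihood: Uniform Stability, Convergence and the Exact Loss of Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursive maximum likelihood in a state-space model requires the derivative of the optimal filter. The simplest particle estimate of this derivative sums scores along ancestral lines. It is widely regarded as unusable for long records, because its asymptotic variance grows linearly in time. We show that this verdict comes from letting the number $N$ of particles tend to infinity before the time $n$. Under the usual mixing conditions the error is bounded uniformly in $n$ and $N$, and we determine its mean square to first order in every joint regime. We then prove that, for fixed large $N$, recursive maximum likelihood based on this estimate converges. Its possible limits are exactly those of the $\mathcal O(N^2)$ and PaRIS versions, and the averaged iterates of all three are asymptotically normal. For a correctly specified model, the asymptotic covariance of the last two tends to the inverse Fisher information as $N\to\infty$. Path degeneracy adds an explicit term, proportional to the missing information, which is divided by $M$ when $M$ particle systems are run.

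*Some key words*: State-Space Models, Sequential Monte Carlo, Path degeneracy, Filter derivative, Recursive Maximum Likelihood, Missing information.

## 1 Introduction

A state-space model consists of a hidden Markov chain $\{X_n\}_{n\ge0}$ on a space $\mathcal X$ and an observed process $\{Y_n\}_{n\ge0}$. The chain has initial density $\pi_\theta$ and transition density $f_\theta(x'|x)$. Given the chain, the observations are independent with densities $g_\theta(y|X_n)$. The parameter $\theta\in\mathbb R^d$ is unknown. Let $p_\theta(y_{0:n-1})$ be the likelihood, let $\mathbb Q_{\theta,n}$ be the law of $X_{0:n}$ given $y_{0:n-1}$, and let $\eta_{\theta,n}$ be its last marginal, the filter. Recursive Maximum Likelihood (RML) updates $\theta$ after each observation, using the filter derivative $\zeta_{\theta,n}=\nabla\eta_{\theta,n}$.

Three particle approximations of $\zeta_{\theta,n}$ are standard. The *path-space* method accumulates scores along the ancestral lines of a particle filter and costs $\mathcal O(N)$ per observation. The *backward* method of Poyiadjis, Doucet and Singh (2011) averages over all possible ancestors and costs $\mathcal O(N^2)$. The *PaRIS* method averages over $K\ge2$ ancestors obtained by backward simulation (Olsson and Westerborn, 2017; Olsson and Westerborn Alenlöv, 2020).

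The last two methods were designed to avoid path degeneracy, that is, the merging of ancestral lines. Del Moral, Doucet and Singh (2015), henceforth DDS, proved that under mixing conditions the backward method has error $\mathcal O(N^{-1/2})$ uniformly in time. They showed in an example with independent states that the asymptotic variance of the path-space method grows linearly, and argued that this can make RML diverge. The review of Kantas et al. (2015, Section 3.2.2) reaches a similar conclusion.

Less is known about the parameter estimates themselves. The closest result is that of Tadić and Doucet (2021a), for the backward method. They prove that the iterates approach a neighborhood of the stationary points of the limiting log-likelihood $\ell$. For analytic models they obtain $\limsup_n|\nabla\ell(\theta_n)|=\mathcal O(N^{-1/2})$. Their theorem allows degenerate stationary points, but gives neither a limit for the iterates nor a Central Limit Theorem (CLT).

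This paper studies all three methods under the mixing conditions of DDS. Section 3 shows that the mean square error of the path-space method grows linearly only until time $n\asymp N$ and then saturates, and it identifies the whole curve. Section 4 contains the main result. Near a nondegenerate maximum of $\ell$, the three RML algorithms converge to *the same point*, which lies within $\mathcal O(1/N)$ of the maximum, and their averaged iterates satisfy a CLT. For a correctly specified model with Fisher information $I$, the asymptotic covariance tends, as $N\to\infty$, to $I^{-1}$ for the backward and PaRIS methods. For the path-space method with $M$ particle systems it tends to
$$
I^{-1}+\frac1M\,\frac{\sigma^2}{1+\sigma^2}\;I^{-1}JI^{-1}. \tag{1.1}
$$
Here $J$ is the missing information, and $\sigma^2$ is the mean $\chi^2$ divergence of the marginal smoother from the filter. Path degeneracy therefore affects neither the limit nor the rate of convergence. Its cost is a constant, which cannot be removed by increasing $N$ but can be made small by increasing $M$. To our knowledge, these are the first convergence theorems for path-space and PaRIS RML, and the first CLT for any of the three algorithms.

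The proofs are in the Appendix and use several known ideas.

- Given the particle positions, the ancestors are independent draws from backward kernels (Del Moral, Kohn and Patras, 2016; Dau and Chopin, 2023, Section 2.4).
- Ancestral lines merge on a time scale of about $N$ (Jacob, Murray and Rubenthaler, 2015), whereas the positions forget their past in $\mathcal O(\log N)$ steps (Karjalainen et al., 2023).
- For the stochastic approximation we use the Poisson equation (Benveniste, Métivier and Priouret, 1990) and iterate averaging (Polyak and Juditsky, 1992).

The main new ingredient is a balance equation between the variance that new scores create and the variance that resampling removes (Lemma 6.5). It has analogues in population genetics, in the bounded spread of the wandering distributions of Moran (1975) and in the effective population size of Robertson (1961).

### 1.1 Notation and definitions

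We omit $\theta$ when it is fixed. Write $\nu(\varphi)=\int\varphi\,d\nu$, $\operatorname{osc}(\varphi)=\sup_{x,x'}|\varphi(x)-\varphi(x')|$ and $u^{\otimes2}=uu^{\mathrm T}$. The Euclidean norm is $|\cdot|$ and the $\mathbb L_r$ norm is $\|\cdot\|_r$. The Dobrushin coefficient $\beta(P)$ of a Markov kernel is the largest total variation distance between two of its rows. It is submultiplicative and satisfies $\operatorname{osc}(P\varphi)\le\beta(P)\operatorname{osc}(\varphi)$. It is at most $1-\kappa$ if the rows share a component of mass $\kappa$.

Put $g_k=g(y_k|\cdot)$, $q_k(x,x')=g_{k-1}(x)f(x'|x)$ and $Q_k(x,dx')=q_k(x,x')dx'$. For $k\le n$ define
$$
Q_{k,n}=Q_{k+1}\cdots Q_n,\qquad \overline Q_{k,n}=\frac{Q_{k,n}}{\eta_kQ_{k,n}(1)},\qquad G_{k,n}=\overline Q_{k,n}(1).
$$
Thus $G_{k,n}$ is the density of the time $k$ marginal of $\mathbb Q_n$ with respect to $\eta_k$. Expectation with the observations held fixed is $\mathbb E^y$, while $\mathbb E$ also integrates over the observations. Throughout, $N\ge2$.

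## 2 Computing the filter derivative

Let $t_0=\nabla\log\pi(x_0)$, $t_k=\nabla\log q_k(x_{k-1},x_k)$ and $T_n=\sum_{k=0}^nt_k$. Differentiation under the integral sign gives
$$
\nabla\log p(y_{0:n-1})=\mathbb Q_n(T_n),\qquad \zeta_n(\varphi)=\operatorname{Cov}_{\mathbb Q_n}(T_n,\varphi(x_n)). \tag{2.1}
$$
The three methods are instances of one recursion, indexed by $K\in\{1,2,\dots,\infty\}$.

**Algorithm 1: Particle Approximations of the Filter Derivative**

- At time $0$, draw $X_0^1,\dots,X_0^N$ independently from $\pi$ and set $T_0^i=t_0(X_0^i)$.
- At time $n\ge1$, draw $X_n^1,\dots,X_n^N$ independently from the density $\widetilde\eta_n$, and define the stochastic matrix $B_n$, where
$$
\widetilde\eta_n(x)=\frac{\sum_jq_n(X_{n-1}^j,x)}{\sum_jg_{n-1}(X_{n-1}^j)},\qquad B_n(i,j)=\frac{q_n(X_{n-1}^j,X_n^i)}{\sum_lq_n(X_{n-1}^l,X_n^i)}.
$$
- If $K=\infty$, set $\widehat B_n=B_n$. Otherwise, independently for each $i$, let $\widehat B_n(i,\cdot)$ be the empirical distribution of $K$ independent draws from $B_n(i,\cdot)$. Set
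$$
T_n^i=\sum_j\widehat B_n(i,j)\big(T_{n-1}^j+t_n(X_{n-1}^j,X_n^i)\big),\qquad
\zeta_n^{K,N}=\frac1N\sum_i\Big(T_n^i-\frac1N\sum_jT_n^j\Big)\delta_{X_n^i}. \tag{2.2}
$$

The filter is estimated by $\eta_n^N=N^{-1}\sum_i\delta_{X_n^i}$. The case $K=\infty$ is the backward method and $2\le K<\infty$ is PaRIS.

When $K=1$, let $A_n^i$ be the single index drawn. The pair $(A_n^i,X_n^i)$ has joint density proportional to $g_{n-1}(X_{n-1}^j)f(x|X_{n-1}^j)$. It can therefore be generated by ordinary multinomial resampling followed by a transition, without forming $B_n$. This is the path-space method.

## 3 Stability of the particle estimates

We normalize $dx$ to be a probability measure and make two assumptions.

**(A)** There are constants $\rho,\delta>1$ such that $\rho^{-1}\le f_\theta\le\rho$ and $\delta^{-1}\le g_\theta\le\delta$. The functions $\log\pi_\theta$, $\log f_\theta$ and $\log g_\theta$ are three times continuously differentiable in $\theta\in\mathbb R^d$, and these derivatives are bounded uniformly in all arguments.

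**(B)** $Y_n$ is a fixed function of $W_n$, where $\{W_n\}$ is a stationary Markov chain whose kernel satisfies $P(w,\cdot)\ge\epsilon_0\nu$ for some $\epsilon_0>0$ and some probability measure $\nu$.

Assumption (A) is that of DDS with two more derivatives. Assumption (B) holds for stationary data from any model satisfying (A), with $W_n=(X_n,Y_n)$. It also permits misspecification.

We use the following result (DDS, Theorem 3.1 in the arXiv version). Under (A), for every $r\ge1$ there is a constant $C_r$ such that, for all $\theta,y,n,N$ and $\operatorname{osc}(\varphi)\le1$,
$$
\mathbb E^y\big[|(\zeta_n^{\infty,N}-\zeta_n)(\varphi)|^r\big]^{1/r}\le C_rN^{-1/2}. \tag{3.1}
$$
Its counterpart for the path-space method is as follows.

**Theorem 3.1.** *Assume (A). For every $r\ge1$ there is a constant $C_r$ such that, for all $\theta,y,n,N$ and $\operatorname{osc}(\varphi)\le1$,*
$$
\mathbb E^y\big[|(\zeta_n^{1,N}-\zeta_n)(\varphi)|^r\big]^{1/r}\le C_r\sqrt{\frac{(n+1)\wedge N}{N}} .
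$$

The exact asymptotics involve the following functions of $\theta$. The limits, taken as $n\to\infty$, exist by Lemma 6.1.
$$
\begin{aligned}
\ell&=\lim n^{-1}\mathbb E\log p(Y_{0:n-1}), &\Gamma&=\lim n^{-1}\operatorname{Cov}\big(\nabla\log p(Y_{0:n-1})\big),\\
J&=\lim n^{-1}\mathbb E\operatorname{Cov}_{\mathbb Q_n}(T_n), &\sigma^2&=\lim n^{-1}\sum_{k=0}^n\mathbb E\,\eta_k\big((G_{k,n}-1)^2\big),
\end{aligned}
$$
$$
s^2(\varphi)=\lim\sum_{k=0}^n\mathbb E\,\eta_k\big([\overline Q_{k,n}(\varphi-\eta_n(\varphi))]^2\big). \tag{3.2}
$$
The number $s^2(\varphi)$ is the mean asymptotic variance of the particle filter. The constant $\sigma^2$ also governs the fluctuations of the particle log-likelihood (Bérard, Del Moral and Doucet, 2014).

**Theorem 3.2.** *Assume (A) and (B), and let $\varphi$ be bounded. As $n$ and $N$ tend to infinity in any manner,*
$$
\mathbb E\big[\big((\zeta_n^{1,N}-\zeta_n)(\varphi)\big)^{\otimes2}\big]=\frac{1-e^{-(1+\sigma^2)n/N}}{1+\sigma^2}\,\big(s^2(\varphi)J+o(1)\big).
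$$

For $n\ll N$ the right side is $(n/N)(s^2(\varphi)J+o(1))$. This establishes, for general mixing models, the linear growth conjectured by Poyiadjis, Doucet and Singh (2011). For $n\gg N$ it tends to $s^2(\varphi)J/(1+\sigma^2)$, which involves neither $n$ nor $N$. A single path-space estimate at a late time is therefore inaccurate, however many particles are used. The next section shows that RML averages these errors out.

## 4 Application to recursive parameter estimation

### 4.1 Recursive Maximum Likelihood

RML (Le Gland and Mevel, 1997) moves the parameter along an estimate of
$$
H_n^\circ=\nabla\log p(y_n|y_{0:n-1})=\frac{\eta_n(\nabla g_n)+\zeta_n(g_n)}{\eta_n(g_n)} .
$$
We allow $M\ge1$ particle systems. They share the observations and the current parameter, but use independent random numbers.

**Algorithm 2: Particle Recursive Maximum Likelihood**

- Initialize the $M$ systems with a given parameter $\theta_0$.
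- At time $n\ge1$, advance each system by one step of Algorithm 1 with $\theta=\theta_{n-1}$.
- With the same $\theta$, let $H_n$ be the average over the systems of $\big(\eta_n^N(\nabla g_n)+\zeta_n^{K,N}(g_n)\big)/\eta_n^N(g_n)$. Set
$$
\theta_n=\theta_{n-1}+\gamma_nH_n,\qquad \widehat\theta_n=\frac1n\sum_{k=0}^{n-1}\theta_k .
$$

For $M=1$, the cases $K=\infty$ and $K=1$ are the two algorithms compared by DDS. The step sizes satisfy the following condition, which allows constant steps.

**(C)** $1\ge\gamma_1\ge\gamma_2\ge\dots>0$ and $\gamma_{n+1}^{-1}-\gamma_n^{-1}\le1$.

The first result is global and requires no assumption on the critical points of $\ell$.

**Theorem 4.1.** *Assume (A)–(C). There are constants $C$, independent of $(N,K,M)$, and $C'=C'(N,K,M)$ such that, for all $n$, $\theta_0$ and step sizes,*
$$
\sum_{k=1}^n\gamma_k\,\mathbb E|\nabla\ell(\theta_{k-1})|^2\le C+\frac C{N^2}\sum_{k=1}^n\gamma_k+C'\sum_{k=1}^n\gamma_k^2 .
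$$

With a constant step $\gamma$, the long-run average of $\mathbb E|\nabla\ell(\theta_k)|^2$ is thus at most $CN^{-2}+C'\gamma$, even for $K=1$. The main result concerns decreasing steps.

**Theorem 4.2.** *Assume (A)–(C), with $\gamma_n=\gamma(n+n_0)^{-\alpha}$ and $1/2<\alpha<1$. Let $\Theta_0$ be a compact set in which every critical point of $\ell$ has an invertible Hessian. There exist $N_0$ and $C$ with the following property. For $N\ge N_0$, each critical point $\theta^*\in\Theta_0$ has an associated point $\theta_N^*$, which does not depend on $K$, $M$ or the step sizes, such that*
$$
|\theta_N^*-\theta^*|\le C/N
$$
*and the following hold for all $K$ and $M$.*

*(i) Almost surely on the event that $\theta_n\in\Theta_0$ for all large $n$, the sequence $\theta_n$ converges to one of the points $\theta_N^*$.*

*(ii) Let $\theta^*$ be a local maximum and let $\mathcal E=\{\theta_n\to\theta_N^*\}$. For $\theta_0$ in a neighborhood of $\theta^*$ that does not depend on $N$, we have $\mathbb P(\mathcal E)\to1$ as $n_0\to\infty$. Whenever $\mathbb P(\mathcal E)>0$, conditionally on $\mathcal E$,*
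$$
\sqrt n\,(\widehat\theta_n-\theta_N^*)\Longrightarrow\mathcal N(0,\Sigma_N^{K,M})\qquad(n\to\infty).
$$

*(iii) With $I=-\nabla^2\ell(\theta^*)$, and with $\Gamma,J,\sigma^2$ evaluated at $\theta^*$,*
$$
\lim_{N\to\infty}\Sigma_N^{K,M}=I^{-1}\Big(\Gamma+\frac{\mathbf 1_{\{K=1\}}}{M}\,\frac{\sigma^2}{1+\sigma^2}\,J\Big)I^{-1}.
$$

If the data come from the model with parameter $\theta^*$, the information identity gives $\Gamma=I$, and (iii) yields (1.1). By the law of total covariance, $I+J$ is then the Fisher information rate of the complete data $(X,Y)$.

### 4.2 An example

Let the states be independent Bernoulli$(\theta)$ variables, each observed through a channel that flips it with probability $e\in(0,1/2)$. Away from the true value, modify the parametrization smoothly so that (A) holds. Put $u=\mathbb P(Y_0=1)=e+(1-2e)\theta^*$. Since $G_{k,n}=g_k/\pi(g_k)$ for $k<n$,
$$
I=\frac{(1-2e)^2}{u(1-u)},\qquad I+J=\frac1{\theta^*(1-\theta^*)},\qquad\sigma^2=\frac I{I+J}.
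$$
For $M=1$, (1.1) equals $2I^{-1}/(1+\sigma^2)$. In this model path degeneracy at most doubles the limiting variance, however noisy the channel is.

The mean of $H_n$ is that of the self-normalized importance sampling estimate of $\pi(Gt)$, where $G=g_n/\pi(g_n)$ and $t=\nabla\log\pi$. The usual ratio expansion gives the bias $-N^{-1}\pi(G^2(t-\pi(Gt)))+\mathcal O(N^{-2})$. At $\theta^*$, its average over $Y_n$ is
$$
-N^{-1}e(1-e)(1-2e)\big(u^{-2}-(1-u)^{-2}\big)+\mathcal O(N^{-2}).
$$
So the order $1/N$ in Theorem 4.2 is attained when $\theta^*\neq1/2$. With a budget of $\mathcal C$ operations per observation, the generic backward algorithm then has a limiting error of order $\mathcal C^{-1/2}$, while the path-space algorithm has one of order $M/\mathcal C$.

## 5 Conclusion

Under mixing conditions, path degeneracy does not prevent online maximum likelihood estimation. The path-space algorithm has the same limits and the same rate as the algorithms designed to replace it, and its loss of efficiency is given by (1.1).

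Several questions remain. Assumption (A) is restrictive and excludes the stochastic volatility model simulated by DDS. Theorem 4.2 lets $n\to\infty$ before $N\to\infty$, and we have not controlled the dependence of $C'$ on $N$. The behavior of RML when $\gamma_nN$ is of order one, as in their experiment, is therefore not described here. Finally, part (i) does not exclude convergence to critical points that are not maxima.

## 6 Appendix

Constants $C$ depend only on the model, on (B), on the order of the moments involved and, in Section 6.6, on $\Theta_0$. Constants $C'$ may also depend on $(N,K,M)$. Until Section 6.4, $\theta$ is held fixed, $M=1$, and all bounds are uniform in $\theta$.

Put $\kappa=(\rho\delta)^{-2}$ and $\lambda=1-\kappa$. By (A),
$$
\kappa\le G_{k,n}\le\kappa^{-1},\qquad\kappa\le NB_k(i,j)\le\kappa^{-1}. \tag{6.1}
$$
The measure $\mathbb Q_n$ is Markov. Its forward kernels are proportional to $f(x'|x)Q_{k+1,n}(1)(x')dx'$. Its backward kernels are $\eta_k(dx)b_k(z,x)$, where
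$$
b_k(z,x)=q_{k+1}(x,z)/\eta_k(q_{k+1}(\cdot,z))\in[\kappa,\kappa^{-1}].
$$
All these kernels have Dobrushin coefficient at most $\lambda$. So do the backward kernels obtained by replacing $\eta_k$ with $\eta_k^N$. Let $\mathbb Q_n^N$ be the law of the path that starts from $\eta_n^N$ and moves backward with the latter kernels.

These contractions and (6.1) imply that, for $k<n$ and every row vector $c$ with zero sum,
$$
|\overline Q_{k,n}(\psi-\eta_n(\psi))|\le C\lambda^{n-k}\operatorname{osc}(\psi),\qquad
|(cB_n\cdots B_{k+1})(i)|\le\frac{C\lambda^{n-k}}N\sum_j|c(j)|. \tag{6.2}
$$
From the definitions we also have
$$
\overline Q_{k,n}(\psi)(x)=\mathbb Q_n\big(b_k(x_{k+1},x)\psi(x_n)\big),\qquad k<n. \tag{6.3}
$$

Consider a uniformly bounded random array $x_k$, $1\le k\le n$, which may depend on $(n,N,\theta)$. We say that it *averages to* $x(\theta)$ if
$$
\lim_{m\to\infty}\ \limsup_{N\to\infty}\ \sup_{\theta,\,n,\,0\le p\le n-m}\mathbb E\Big|\frac1m\sum_{k=p+1}^{p+m}x_k-x(\theta)\Big|=0 .
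$$

The first lemma collects standard consequences of forgetting (see Cappé, Moulines and Rydén, 2005).

**Lemma 6.1.** *The limits defining $\ell,\Gamma,J,\sigma^2$ and $s^2(\varphi)$ exist, and $\Gamma,J,\sigma^2$ are bounded and continuous in $\theta$. The functions $\ell,\nabla\ell,\nabla^2\ell$ are bounded and Lipschitz, and $n^{-1}\mathbb E\,\mathbb Q_n(T_n)\to\nabla\ell$. The arrays $\eta_k((G_{k,n}-1)^2)$ and $\operatorname{Cov}_{\mathbb Q_n}(t_k,T_n)$ average to $\sigma^2$ and $J$. For $m\le k$, $H_k^\circ$ is within $C\lambda^{m/3}$ of a bounded function of $y_{k-m:k}$.*

*Proof.* Compare $\mathbb Q_n$ with the model on the window $[k-m,(k+m)\wedge n]$, started from $dx$. Discarding later observations does not change the backward kernels, and changing the initial law does not change the forward kernels. Hence the two laws of the states within distance $m/2$ of $k$ differ by at most $C\lambda^{m/2}$. In both models, covariances of bounded functions of states at distance $l$ are $\mathcal O(\lambda^l)$.

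By (2.1) and (6.3), for $m\le k\le n-m$ the two arrays, $H_k^\circ$ and $\log\eta_k(g_k)$ are therefore within $C\lambda^{m/3}$ of their window versions. The window versions are uniformly bounded, continuous in $\theta$ and stationary in $k$. By (B) they are geometrically mixing beyond lag $2m$. This proves the averaging statements and the existence and continuity of $\ell,\Gamma,J,\sigma^2$. Together with (6.2), the same comparison gives the limit (3.2).

The derivatives of $\log p(y_{0:n-1})$ up to order three are sums of joint cumulants under $\mathbb Q_n$, of order at most three, of additive functionals with bounded terms. A joint cumulant of individual terms is $\mathcal O(\lambda^l)$, where $l$ is the largest gap between their consecutive times. These derivatives are thus $\mathcal O(n)$, and the Arzelà–Ascoli theorem gives the remaining claims. ∎

The next lemma uses the decomposition of Del Moral, Doucet and Singh (2010).

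**Lemma 6.2.** *If $F=u(x_{k-1},x_k)u'(x_{l-1},x_l)$ with $|u|,|u'|\le1$, then $\mathbb E^y|(\mathbb Q_n^N-\mathbb Q_n)(F)|^2\le C/N$, whatever the initial law. Moreover $|\mathbb E^y(\mathbb Q_n^N-\mathbb Q_n)(T_n)|\le C(n+1)/N$.*

*Proof.* For bounded $F$, let $F_p(x_p)$ be its mean when the states after $p$ follow the forward kernels of $\mathbb Q_n$ and, independently, those before $p$ follow the particle backward kernels. The function $F_p$ is determined by the particles before time $p$. Let $o_p$ be a deterministic bound on its oscillation, and put $L_p=\eta_p^N(G_{p,n}F_p)/\eta_p^N(G_{p,n})$.

Then $L_n=\mathbb Q_n^N(F)$. The measure $\widetilde\eta_p(dx_p)$ times the particle backward kernel is proportional to $\eta_{p-1}^N(dx_{p-1})Q_p(x_{p-1},dx_p)$. Hence replacing $\eta_p^N$ by $\widetilde\eta_p$ in $L_p$ gives $L_{p-1}$, where $\widetilde\eta_0=\pi$ and $L_{-1}=\mathbb Q_n(F)$. With $G=G_{p,n}/\widetilde\eta_p(G_{p,n})$ and $\phi=G(F_p-L_{p-1})$,
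$$
L_p-L_{p-1}=\eta_p^N(\phi)+\eta_p^N(\phi)\,\frac{1-\eta_p^N(G)}{\eta_p^N(G)} .
$$
The first term is centered and has $\mathbb L_2$ norm at most $Co_p/\sqrt N$. The second has $\mathbb L_2$ norm at most $Co_p/N$, by the fourth moment bound for independent sums.

For the product $F$ we can take $o_p=C(\lambda^{|p-k|}+\lambda^{|p-l|})$, noting that $F_p$ factorizes when $p$ lies between the two factors. For $F=T_n$ we can take $o_p=C$. Summing over $p$ completes the proof. ∎

For a bounded function $\psi$, define the row vector $a_{k,n}^\psi=(\psi(X_n^i)/N)_{i\le N}\,B_n\cdots B_{k+1}$.

**Lemma 6.3.** *For $1\le k\le n$ and $|\psi|\le1$, we have $|Na_{k,n}^\psi(i)|\le C$ and*
$$
\mathbb E^y\big|Na_{k,n}^\psi(i)-\overline Q_{k,n}(\psi)(X_k^i)\big|\le C/\sqrt N .
$$

*Proof.* The first bound follows from (6.1), and the second is trivial for $k=n$. For $k<n$,
$$
Na_{k,n}^\psi(i)=\sum_ja_{k+1,n}^\psi(j)\,\frac{q_{k+1}(X_k^i,X_{k+1}^j)}{\eta_k^N(q_{k+1}(\cdot,X_{k+1}^j))}.
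$$
Given the past, $X_{k+1}^j$ has density at most $\rho$. By Lemma 6.2, replacing $\eta_k^N$ by $\eta_k$ therefore costs $C/\sqrt N$ in $\mathbb L_1$. By (6.3), the remaining error is $\mathsf e(X_k^i)$, where
$$
\mathsf e(x)=(\mathbb Q_n^N-\mathbb Q_n)\big(b_k(x_{k+1},x)\psi(x_n)\big).
$$
The random function $\mathsf e$ depends only on the particles at times $k+1,\dots,n$. Moving $X_k^i$ multiplies $\widetilde\eta_{k+1}$ by $1+\mathcal O(1/N)$, so it multiplies the conditional joint density of those particles by at most a constant. Given the earlier particles and the other particles at time $k$, $X_k^i$ has density at most $\rho$. Hence $\mathbb E^y|\mathsf e(X_k^i)|\le C\int\mathbb E^y|\mathsf e(x)|dx\le C/\sqrt N$. ∎

We combine this lemma with the following consequence of Lemma 6.2. If $|Nz(i)|\le C$, and $\phi$ is a function bounded by $C$ that does not depend on the particles, then
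$$
\mathbb E^y\big|N|z|^2-\eta_k(\phi^2)\big|\le C\max_i\mathbb E^y|Nz(i)-\phi(X_k^i)|+C/\sqrt N. \tag{6.4}
$$

We now turn to the genealogy. Let $\mathcal G$ be generated by the observations and all particle positions. Since $\theta$ is fixed, the positions do not depend on the backward draws. Given $\mathcal G$, these draws are therefore independent with laws $B_k(i,\cdot)$.

Let $\overline T_n^i$ be the statistics for $K=\infty$, computed from the same positions. Since $\beta(B_n)\le\lambda$, we have $|\overline T_n^i-\overline T_n^j|\le C$. Put $D_n^i=T_n^i-\overline T_n^i$ and $\xi_n=D_n-B_nD_{n-1}$, so that
$$
D_n=\sum_{k=1}^nB_n\cdots B_{k+1}\,\xi_k. \tag{6.5}
$$
Given $\mathcal G$, the variables $\xi_k(i)$, in lexicographic order, are martingale differences. In particular $\mathbb E[D_n|\mathcal G]=0$. For a single draw $A_k^i$, put
$$
\omega_k(i)=\overline T_{k-1}^{A_k^i}+t_k(X_{k-1}^{A_k^i},X_k^i)-\overline T_k^i .
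$$
This variable is bounded by $C$ and is centered given $\mathcal G$. For $K=1$ we have $D_k^i=D_{k-1}^{A_k^i}+\omega_k(i)$.

**Lemma 6.4.** *Let $K=1$, $n\ge1$ and $r\ge2$. Given $\mathcal G$, both $D_n^i-D_n^j$ and $\xi_n(i)$ have $\mathbb L_r$ norm at most $C\sqrt{n\wedge N}$.*

*Proof.* Let $i_k$ and $j_k$ be the time $k$ ancestors of $i$ and $j$. Then $D_n^i-D_n^j=\sum_k(\omega_k(i_k)-\omega_k(j_k))$. When the draws are revealed backward in time, this is a martingale with bounded increments, and the increments vanish once the two lines have met. By (6.1), the lines meet with probability at least $\kappa/N$ at each step. The number of nonzero increments thus has $\mathbb L_{r/2}$ norm at most $C(n\wedge N)$, and Burkholder's inequality gives the first bound. The second follows from
$$
\xi_n(i)=\omega_n(i)+\sum_jB_n(i,j)\big(D_{n-1}^{A_n^i}-D_{n-1}^j\big), \tag{6.6}
$$
because $A_n^i$ is conditionally independent of $D_{n-1}$. ∎

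Define the following matrices, all covariances being conditional on $\mathcal G$:
$$
V_k(i)=\operatorname{Cov}\xi_k(i),\quad\Omega_k(i)=\operatorname{Cov}\omega_k(i),\quad R_k(i,j)=\tfrac12\operatorname{Cov}(D_k^i-D_k^j),\quad\widetilde R_k=(B_k\otimes B_k)R_{k-1}.
$$

**Lemma 6.5.** *Put $\Lambda=1+\sigma^2$.*

*(a) Let $K=1$. For each $n$ there are $\mathcal G$-measurable matrices $v_0,\dots,v_n$ such that*
$$
|V_k(i)-v_{k-1}|\le C,\qquad|v_k-v_{k-1}|\le C,\qquad|v_k|\le C(k\wedge N).
$$
*As $k\wedge N\to\infty$, uniformly in $n\ge k$ and $\theta$,*
$$
\mathbb E\big|v_k-N\Lambda^{-1}(1-e^{-\Lambda k/N})J\big|=o(k\wedge N). \tag{6.7}
$$

*(b) If $K\ge2$ and $N$ is large enough, then $|V_k(i)|\le C$.*

*Proof.* (a) The draws at time $k$ are conditionally independent of the centered array $D_{k-1}$, so cross terms between $\omega_k$ and $D_{k-1}$ vanish. Using (6.6), and the independence of $A_k^i$ and $A_k^j$ for $i\ne j$, we get
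$$
\begin{aligned}
V_k(i)&=\widetilde R_k(i,i)+\Omega_k(i),\\
R_k(i,j)&=\widetilde R_k(i,j)+\tfrac12\big(\Omega_k(i)+\Omega_k(j)\big)-\mathbf 1_{\{i=j\}}V_k(i).
\end{aligned} \tag{6.8}
$$
Apply $B_{k+1}\otimes B_{k+1}$ to the second identity. This kernel has Dobrushin coefficient at most $1-\kappa^2$ and gives mass at most $1/(\kappa N)$ to the diagonal. Also $|V_k(i)|\le CN$, by Lemma 6.4. Therefore $\operatorname{osc}(\widetilde R_{k+1})\le(1-\kappa^2)\operatorname{osc}(\widetilde R_k)+C$, and so $\operatorname{osc}(\widetilde R_k)\le C$ for all $k$.

Let $a_k=a_{k,n}^1$. This is a probability vector, and $a_kB_k=a_{k-1}$. Set
$$
v_k=(a_k\otimes a_k)(R_k),\qquad J_k=\sum_ia_k(i)\Omega_k(i).
$$
Then $v_{k-1}=(a_k\otimes a_k)(\widetilde R_k)$, which gives $|V_k(i)-v_{k-1}|\le C$. Lemma 6.4 gives the bound on $|v_k|$. Integrating (6.8) yields the balance equation
$$
v_k-v_{k-1}=J_k-\sum_ia_k(i)^2V_k(i)=J_k-|a_k|^2v_{k-1}+\mathcal O(1/N), \tag{6.9}
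$$
which in particular bounds the increments of $v_k$.

We next average the two coefficients of (6.9). By Lemmas 6.1 and 6.3 and (6.4), $N|a_k|^2$ averages to $\Lambda$. To treat $J_k$, follow the ancestral line $(i_k)$ of a uniformly chosen particle at time $n$. Given $\mathcal G$, its positions have law $\mathbb Q_n^N$, and the variables $\omega_k(i_k)$ are orthogonal with covariances $J_k$. Their sum over $p<k\le p+m$ equals $\sum t_k+\overline T_p^{i_p}-\overline T_{p+m}^{i_{p+m}}$, and the last two terms have bounded oscillation. Consequently
$$
\sum_{k=p+1}^{p+m}J_k=\operatorname{Cov}_{\mathbb Q_n^N}\Big(\sum_{k=p+1}^{p+m}t_k\Big)+\mathcal O(\sqrt m).
$$
By Lemma 6.2, replacing $\mathbb Q_n^N$ by $\mathbb Q_n$ costs $Cm^2/\sqrt N$ in $\mathbb L_1$. By the decay of covariances, the result is within $C$ of $\sum_{k=p+1}^{p+m}\operatorname{Cov}_{\mathbb Q_n}(t_k,T_n)$. So $J_k$ averages to $J$.

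Now write (6.9) as $v_k=(1-\Lambda/N)v_{k-1}+J+x_k$, where
$$
x_k=(J_k-J)-(N|a_k|^2-\Lambda)\,v_{k-1}/N+\mathcal O(1/N).
$$
The factor $v_{k-1}/N$ is bounded and changes by $\mathcal O(m/N)$ over $m$ steps, so $x_k$ averages to zero. The weights $(1-\Lambda/N)^{k-l}$, $1\le l\le k$, have sum at most $k\wedge N$ and relative variation $\mathcal O(m/N)$ over $m$ steps. Cut the sum below into blocks of length $m$; the incomplete block contributes at most $Cm$. Letting $k\wedge N\to\infty$ and then $m\to\infty$ gives
$$
\mathbb E\Big|\sum_{l=1}^k(1-\Lambda/N)^{k-l}x_l\Big|=o(k\wedge N).
$$
Since $v_0=0$ and $|(1-\Lambda/N)^k-e^{-\Lambda k/N}|\le C/N$, (6.7) follows.

(b) For $K=\infty$ we have $V_k=0$. For finite $K$, averaging over the draws gives $V_k(i)=(\widetilde R_k(i,i)+\Omega_k(i))/K$. Let $u_k=\max_{l\le k,\,i}\operatorname{tr}V_l(i)$. By (6.2) and (6.5), $\operatorname{tr}R_k(i,j)\le(1+C/N)u_k$. Hence
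$$
u_{k+1}\le\max\{u_k,\ \tfrac12(1+C/N)u_k+C\},
$$
which keeps $u_k$ bounded when $N$ is large. ∎

### 6.1 Proof of Theorem 3.1

Let $c(i)=(\varphi(X_n^i)-\eta_n^N(\varphi))/N$ and $z_k=cB_n\cdots B_{k+1}$. By (6.2) and (6.5),
$$
(\zeta_n^{1,N}-\zeta_n^{\infty,N})(\varphi)=\sum_{k=1}^n\sum_iz_k(i)\xi_k(i),\qquad|z_k(i)|\le C\lambda^{n-k}/N. \tag{6.10}
$$
For $r\ge2$, the inequalities of Burkholder and Minkowski, with Lemma 6.4, bound the squared $\mathbb L_r$ norm of this sum by $C(n\wedge N)\sum_k|z_k|^2\le C(n\wedge N)/N$. Adding (3.1) proves the theorem. ∎

### 6.2 Proof of Theorem 3.2

The sum (6.10) is centered given $\mathcal G$, so it is orthogonal to the error of the backward method. By (3.1) and Lemma 6.5(a), the second moment to be computed equals
$$
\mathbb E\sum_{k,i}z_k(i)^2V_k(i)+\mathcal O(1/N)=\mathbb E\Big[\frac{v_n}N\sum_{k=1}^nN|z_k|^2\Big]+\mathcal O(1/N).
$$
Here we used $|V_k(i)-v_n|\le C(n-k+1)$.

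Since $z_k=a_{k,n}^\varphi-\eta_n^N(\varphi)a_{k,n}^1$, Lemma 6.3 and (6.4) show that $N|z_k|^2$ is within $C/\sqrt N$, in $\mathbb L_1$, of $\eta_k([\overline Q_{k,n}(\varphi-\eta_n(\varphi))]^2)$. Both quantities are at most $C\lambda^{2(n-k)}$. Thus $\sum_kN|z_k|^2$ is bounded and its mean tends to $s^2(\varphi)$. The theorem follows from (6.7), because $1-e^{-\Lambda n/N}$ is of exact order $(n\wedge N)/N$. ∎

### 6.3 The mean of the gradient estimate

Let $\mathcal K_k$ be the transition kernel of the particle positions from time $k-1$ to time $k$, with $y$ fixed. The following forgetting property is due to Karjalainen et al. (2023). We include a short proof.

**Lemma 6.6.** $\beta(\mathcal K_{p+1}\cdots\mathcal K_{p+m})\le Ce^{-m/(C\log N)}$.

*Proof.* Run two independent systems from arbitrary configurations at time $p$, and take $m=\lceil C\log N\rceil$. By Lemma 6.2 and the forgetting of the exact filter, their sampling densities at time $p+m$ satisfy $\mathbb E^y|\widetilde\eta(x)-\widetilde\eta'(x)|^2\le C/N$ for every $x$. Both densities are at least $\rho^{-1}$. Their Hellinger affinity $\mathsf a=\int(\widetilde\eta\widetilde\eta')^{1/2}dx$ therefore has mean at least $\max(\rho^{-1},1-C/N)$.

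By concavity of the affinity, the laws of the two configurations at time $p+m$ have affinity at least $\mathbb E^y\mathsf a^N\ge(\mathbb E^y\mathsf a)^N\ge1/C$. Their total variation distance is thus bounded away from one, uniformly in $N$. Submultiplicativity completes the proof. ∎

Let $\overline H_n$ be the gradient estimate for $K=\infty$, and put $c_n(i)=g_n(X_n^i)/(N\eta_n^N(g_n))-1/N$. Then $H_n=\overline H_n+c_nD_n$, so
$$
\mathbb E[H_n|\mathcal G]=\overline H_n\quad\text{for every }K. \tag{6.11}
$$
This is the reason why the three algorithms have the same limits. By (3.1) and Lemma 6.2,
$$
\mathbb E^y|\overline H_n-H_n^\circ|^2\le C/N. \tag{6.12}
$$

Let $F_m(\theta,y_{n-m:n})$ be the value of $\mathbb E^y\overline H_n$ when the algorithm is started at time $n-m$, with independent samples from $dx$ and zero statistics. Below, $\|\cdot\|_{C^2}$ is the supremum of a function and of its first two derivatives in $\theta$.

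**Lemma 6.7.** *Let $\varrho_m=CN^3e^{-m/(C\log N)}$, with $C$ large enough. Then $\|F_{m+1}-F_m\|_{C^2}\le\varrho_m$. Moreover, the conditional mean of $\overline H_n$, given $y$ and the particles up to any time $p\le n-m$, is within $\varrho_m$ of $F_m$.*

*Proof.* Put $\tau_k(i)=\sum_jB_k(i,j)t_k(X_{k-1}^j,X_k^i)$ and $\tau_0(i)=t_0(X_0^i)$. Write $\overline H_n=\sum_k\overline H_{k,n}$, with $\overline H_{k,n}=c_nB_n\cdots B_{k+1}\tau_k$ and with $\eta_n^N(\nabla g_n)/\eta_n^N(g_n)$ added to the term $k=n$.

Hold the positions fixed. The first two derivatives of $c_n$, and of each row of $B_l$, have zero sum and bounded $\ell^1$ norm. Every undifferentiated $B_l$ contracts zero-sum vectors by $\lambda$. The product rule gives
$$
\|\overline H_{k,n}\|_{C^2}\le C(n-k+2)^2\lambda^{n-k}. \tag{6.13}
$$

For $j=1,2$, the $j$th derivative of $\mathcal K_l$ has zero mass and total variation norm at most $CN^j$. Let $\psi_k$ be the conditional mean of $\overline H_{k,n}$ given the configuration at time $k-1$. It follows that $\|\psi_k\|_{C^2}\le CN^2(n-k+2)^2\lambda^{n-k}$.

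In either comparison of the lemma, a term with $k>n-m$ contributes $\varsigma\,\mathcal K_{n-m+1}\cdots\mathcal K_{k-1}\psi_k$, where $\varsigma$ is the difference of two laws at time $n-m$. Two differentiations split the product of kernels into at most three undifferentiated blocks, each acting on a measure of zero mass. By Lemma 6.6, the contribution is at most $CN^2(m+2)^2e^{-m/(C\log N)}$ in the relevant norm.

In the first comparison the only other term has $k=n-m$, and the bound on $\psi_k$ applies to it. In the second, the terms with $k\le n-m$ are bounded by (6.13). Sum over $k$, and absorb the powers of $m$ using $\log^3N\le CN$. ∎

**Lemma 6.8.** *The limit $h_N(\theta)=\lim_n\mathbb E H_n$ exists and does not depend on $K$. It has bounded derivatives of orders one and two, and*
$$
|h_N-\nabla\ell|\le C/N,\qquad|\nabla h_N-\nabla^2\ell|\le CN^{-1/4}\log N. \tag{6.14}
$$
*Furthermore,*
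$$
\Big|\operatorname{Cov}\sum_{l<n}(\overline H_l-H_l^\circ)\Big|\le Cn\,N^{-1}\log^2N. \tag{6.15}
$$

For the backward method, an $\mathcal O(1/N)$ bias bound was obtained by Tadić and Doucet (2021b).

*Proof.* By (6.11) and Lemma 6.7, $h_N$ exists and is the $C^2$ limit of $\mathbb EF_m$. Since $\int\nabla f(x'|x)dx'=0$, the conditional mean of $\mathbb Q_{n+1}^N(T_{n+1})$, given $y$ and the particles up to time $n$, is $\mathbb Q_n^N(T_n)+\overline H_n$. Hence $h_N=\lim n^{-1}\mathbb E\,\mathbb Q_n^N(T_n)$, and Lemmas 6.1 and 6.2 give the first bound in (6.14).

Take $m=\lceil C\log^2N\rceil$, so that $\|h_N-\mathbb EF_m\|_{C^2}\le1$. In the system that defines $F_m$, let $\Psi$ be the gradient estimate and let $L$ be the log-density of all the positions. Then
$$
\partial_{ab}F_m=\mathbb E^y\big[\partial_{ab}\Psi+\partial_a\Psi\,\partial_bL+\partial_b\Psi\,\partial_aL+(\Psi-F_m)(\partial_{ab}L+\partial_aL\,\partial_bL)\big].
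$$
The centering of $\Psi$ is allowed because the last factor has mean zero. The derivatives of $\Psi$ are bounded, by (6.13), and $\|\Psi-F_m\|_2\le C/\sqrt N$, by (6.12). The score $\partial_aL$ is a sum of $Nm$ bounded martingale differences, so $\|\partial_aL\|_4\le C\sqrt{Nm}$. Also $|\partial_{ab}L|\le CNm$. Therefore $|\nabla^2h_N|\le C\sqrt N\log^2N$. Landau's inequality
$$
\sup|\nabla u|^2\le C\sup|u|\cdot\operatorname{Lip}(\nabla u),
$$
applied to $u=h_N-\nabla\ell$, gives the second bound in (6.14).

Finally, let $\Delta_l=\overline H_l-H_l^\circ$. By (6.12), $|\operatorname{Cov}(\Delta_k,\Delta_l)|\le C/N$. For $l\ge k+2$, put $m=\lfloor(l-k)/2\rfloor$. By Lemmas 6.1 and 6.7, the conditional mean of $\Delta_l$, given $y$ and the particles up to time $k$, is within $\varrho_m+C\lambda^{m/3}$ of a bounded function of $y_{l-m:l}$. Since $\mathbb E^y\Delta_k$ depends only on $y_{0:k}$, (B) gives
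$$
|\operatorname{Cov}(\Delta_k,\Delta_l)|\le C\big(\varrho_m+\lambda^{m/3}+(1-\epsilon_0)^m\big).
$$
Using the first covariance bound for lags up to $C\log^2N$, and the second beyond, proves (6.15). ∎

### 6.4 The noise in Algorithm 2

We now fix $(N,K,M)$ and let the parameter move. Let $Z_n$ consist of $W_n$, all positions at time $n$, and the array $\mathsf T_n$ of the statistics $T_n^i$, centered within each system. Given the past, $Z_n$ has law $\Pi_{\theta_{n-1}}(Z_{n-1},\cdot)$ for a Markov kernel $\Pi_\theta$. Also $H_n=H_{\theta_{n-1}}(Z_n)$, where $H_\theta$ is affine in $\mathsf T$.

In each system, (2.2) gives
$$
\max_{i,j}|T_n^i-T_n^j|\le\beta(\widehat B_n)\max_{i,j}|T_{n-1}^i-T_{n-1}^j|+C.
$$
Given the past and the new positions, the mean of $\beta(\widehat B_n)\in[0,1]$ is at most $1-1/C'$. For $K=\infty$ this follows from (6.1). For finite $K$, all draws equal $1$ with probability at least $(\kappa/N)^{NK}$, and then $\beta(\widehat B_n)=0$. Hence
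$$
\sup_n\|\mathsf T_n\|_r\le C'\quad\text{for every }r. \tag{6.16}
$$

Let $\mathcal P$ be the Banach space of polynomials of degree at most two in $\mathsf T$, whose coefficients are bounded measurable functions of the other coordinates. Its norm is $\|F\|=\sup_{|\mathsf T|\le1}|F|$.

**Lemma 6.9.** *There are linear functionals $\mu_\theta$ and linear operators $\mathcal R_\theta$ on $\mathcal P$, uniformly bounded and Lipschitz in $\theta$, such that*
$$
\Pi_\theta^kF\to\mu_\theta(F),\qquad(\mathrm{Id}-\Pi_\theta)\mathcal R_\theta F=F-\mu_\theta(F).
$$
*Both $\Pi_\theta$ and $\mathcal R_\theta$ preserve functions that are affine in $\mathsf T$.*

*Proof.* The update of $\mathsf T$ is affine, and the law of its coefficients does not depend on $\mathsf T$. So $\Pi_\theta$ preserves $\mathcal P$ and its affine elements. By (A), it is bounded and Lipschitz in $\theta$ in operator norm.

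The pair formed by $W_n$ and the positions is a Markov chain with Doeblin constant $\epsilon_0\rho^{-NM}$. Start two copies of $Z$ with $|\mathsf T|\le1$. Couple them so that this pair agrees from time $\lfloor k/2\rfloor$ on, outside an event of exponentially small probability, and use common backward draws after that time. The difference between the statistics is then multiplied successively by the matrices $\widehat B_l$. By the contraction above, its centered value at time $k$ is exponentially small in $\mathbb L_2$.

With (6.16) and the Cauchy–Schwarz inequality, it follows that $\Pi_\theta^kF$ is within $C'e^{-k/C'}\|F\|$ of a constant. Applying $\Pi_\theta-\mathrm{Id}$ shows that $\Pi_\theta^kF$ converges geometrically to a constant $\mu_\theta(F)$. Put $\mathcal R_\theta=\sum_{k\ge0}(\Pi_\theta^k-\mu_\theta)$. The Lipschitz properties follow from the identities
$$
\mu_\theta-\mu_{\theta'}=\mu_\theta(\Pi_\theta-\Pi_{\theta'})\mathcal R_{\theta'},\qquad\mathcal R_\theta+\mu_\theta=(\mathrm{Id}-\Pi_\theta+\mu_\theta)^{-1}.\qquad∎
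$$

By Lemma 6.8, $\mu_\theta(H_\theta)=h_N(\theta)$. Define the noise and its running average by
$$
e_k=H_k-h_N(\theta_{k-1}),\qquad\varepsilon_k=(1-\gamma_k)\varepsilon_{k-1}+\gamma_ke_k,\qquad\varepsilon_0=0 .
$$

**Lemma 6.10.** *(a) Under (C), $\|\varepsilon_n\|_r\le C'\sqrt{\gamma_n}$ for every $r\geq2$.*

*(b) For the algorithm with $\theta$ held fixed, $\Gamma_N(\theta)=\lim n^{-1}\operatorname{Cov}(\sum_{k<n}H_k)$ exists and is bounded and continuous in $\theta$.*

*(c) Take the step sizes of Theorem 4.2. If $\mathcal E=\{\theta_n\to\theta\}$ has positive probability, then $n^{-1/2}\sum_{k\le n}e_k\Rightarrow\mathcal N(0,\Gamma_N(\theta))$ conditionally on $\mathcal E$.*

*Proof.* Let $\theta\mapsto F_\theta\in\mathcal P$ be bounded and Lipschitz. Put $u_\theta=\mathcal R_\theta F_\theta$ and $S_k=\Pi_{\theta_k}u_{\theta_k}(Z_k)$. Then $U_k=u_{\theta_{k-1}}(Z_k)-S_{k-1}$ is a martingale difference, and
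$$
F_{\theta_{k-1}}(Z_k)-\mu_{\theta_{k-1}}(F_{\theta_{k-1}})=U_k+(S_{k-1}-S_k)+\big(S_k-\Pi_{\theta_{k-1}}u_{\theta_{k-1}}(Z_k)\big). \tag{6.17}
$$
By (6.16), $U_k$ and $S_k$ are bounded in every $\mathbb L_r$, and the last term has $\mathbb L_r$ norm at most $C'\gamma_k$. From now on, $u_\theta$ and $U_k$ refer to the choice $F_\theta=H_\theta$, for which the left side of (6.17) is $e_k$.

(a) We have $\varepsilon_n=\sum_k\gamma_{k,n}e_k$, with $\gamma_{k,n}=\gamma_k\prod_{l=k+1}^n(1-\gamma_l)$. These weights have sum at most one. Condition (C) gives $(1-\gamma_k)\gamma_{k-1}\le\gamma_k$, so they increase in $k$ to the value $\gamma_n$.

By Burkholder's inequality, the martingale term of (6.17) contributes at most $C'\sqrt{\gamma_n}$. By summation by parts, the telescoping term contributes at most $C'\gamma_n$. For the last term, $\sum_k\gamma_{k,n}\gamma_k\le2\sqrt{\gamma_n}$. This follows by induction from $(1-\gamma_n)\sqrt{\gamma_{n-1}}\le(1-\gamma_n/2)\sqrt{\gamma_n}$.

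(b) The conditional covariance of $U_k$ is $\Xi_{\theta_{k-1}}(Z_{k-1})$, where $\Xi_\theta=\Pi_\theta(u_\theta^{\otimes2})-(\Pi_\theta u_\theta)^{\otimes2}$. Since $u_\theta$ is affine, the entries of $\Xi_\theta$ form bounded Lipschitz families in $\mathcal P$. For fixed $\theta$ the last term of (6.17) vanishes, and we obtain $\Gamma_N(\theta)=\mu_\theta(\Xi_\theta)$.

(c) As $\alpha>1/2$, the sum $\sum_{k\le n}(e_k-U_k)$ is $o(\sqrt n)$ in $\mathbb L_2$. Now apply (6.17) to $\Xi_\theta$, and note that replacing $\theta_{k-1}$ by $\theta_k$ costs $\mathcal O(\gamma_k)$. This gives
$$
\frac1n\sum_{k=1}^n\big(\Xi_{\theta_{k-1}}(Z_{k-1})-\Gamma_N(\theta_{k-1})\big)\to0\quad\text{in }\mathbb L_2 .
$$

Fix $x\in\mathbb R^d$ and $\mathsf v>\sup_{\theta'}x^{\mathrm T}\Gamma_N(\theta')x$. Put $\mathsf v_k=\mathsf v-x^{\mathrm T}\Gamma_N(\theta_{k-1})x$. Add $\sqrt{\mathsf v_k}\,\mathcal N_k$ to $x^{\mathrm T}U_k$, where the $\mathcal N_k$ are standard normal variables, independent of each other and of everything else. The resulting martingale differences have bounded fourth moments, and their average conditional variance tends to the constant $\mathsf v$ in probability.

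Under these conditions the martingale CLT holds stably, with limit $\mathcal N(0,\mathsf v)$ (Hall and Heyde, 1980, Corollary 3.1). Integrating out the $\mathcal N_k$ gives
$$
\mathbb E\Big[\mathbf 1_{\mathcal E}\exp\Big(\frac{\mathrm i}{\sqrt n}\sum_{k\le n}x^{\mathrm T}U_k-\frac1{2n}\sum_{k\le n}\mathsf v_k\Big)\Big]\to\mathbb P(\mathcal E)e^{-\mathsf v/2}.
$$
On $\mathcal E$ we have $\mathsf v_k\to\mathsf v-x^{\mathrm T}\Gamma_N(\theta)x$, and the claim follows. ∎

### 6.5 Proof of Theorem 4.1

The corrected iterate $\vartheta_k=\theta_k-\varepsilon_k$ satisfies
$$
\vartheta_k=\vartheta_{k-1}+\gamma_k\big(h_N(\theta_{k-1})+\varepsilon_{k-1}\big)=\vartheta_{k-1}+\gamma_k\big(h_N(\vartheta_{k-1})+\mathcal O(|\varepsilon_{k-1}|)\big). \tag{6.18}
$$
The implied constant does not depend on $N$, by (6.14). Taylor's formula and (6.14) give
$$
\ell(\vartheta_k)-\ell(\vartheta_{k-1})\ge\tfrac12\gamma_k|\nabla\ell(\vartheta_{k-1})|^2-C\gamma_k\big(N^{-2}+|\varepsilon_{k-1}|^2+\gamma_k\big).
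$$
Sum over $k$ and take expectations. The function $\ell$ is bounded and $\nabla\ell$ is Lipschitz, so $\vartheta_{k-1}$ may be replaced by $\theta_{k-1}$ at a cost of $C\gamma_k|\varepsilon_{k-1}|^2$ per term. Finally $\mathbb E|\varepsilon_{k-1}|^2\le C'\gamma_k$, by Lemma 6.10(a) and the inequality $\gamma_{k-1}\le2\gamma_k$, which follows from (C). ∎

### 6.6 Proof of Theorem 4.2

*The limit points.* The critical points in $\Theta_0$ are isolated, hence finite in number. Some compact neighborhood $\Theta_1$ of $\Theta_0$ contains no others. Around each of them choose a small closed ball in $\Theta_1$, the balls being disjoint. By (6.14), for large $N$ the map $\theta\mapsto\theta-\nabla^2\ell(\theta^*)^{-1}h_N(\theta)$ sends this ball into itself with Lipschitz constant $1/2$. Its fixed point $\theta_N^*$ is the only zero of $h_N$ in the ball, and $|\theta_N^*-\theta^*|\le C/N$. Like $h_N$, it does not depend on $K$, $M$ or the step sizes.

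Fix $\alpha'$ with $\max(1/4,\alpha-1/2)<\alpha'<\alpha/2$. By Lemma 6.10(a) and the Borel–Cantelli lemma, almost surely
$$
|\varepsilon_n|=\mathcal O(n^{-\alpha'}),\qquad\sum_n\gamma_n|\varepsilon_{n-1}|^2<\infty. \tag{6.19}
$$

*Proof of (i).* Let $\chi_{\theta^*}$ be a smooth function supported in the ball around $\theta^*$ and equal to one on the ball of half the radius. Define
$$
\ell_N(\theta)=\ell(\theta)-\sum_{\theta^*}\chi_{\theta^*}(\theta)\,\nabla\ell(\theta_N^*)^{\mathrm T}(\theta-\theta_N^*).
$$
On a smaller ball, $\nabla\ell_N(\theta)=\nabla\ell(\theta)-\nabla\ell(\theta_N^*)$ has norm at least $|\theta-\theta_N^*|/C$. There, $h_N-\nabla\ell_N$ vanishes at $\theta_N^*$, and its derivative tends to zero uniformly by (6.14). In the rest of $\Theta_1$, $|\nabla\ell|$ is bounded away from zero, while $h_N$ and $\nabla\ell_N$ are both within $C/N$ of $\nabla\ell$. So, for large $N$, the zeros of $\nabla\ell_N$ in $\Theta_1$ are the points $\theta_N^*$, and
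$$
|h_N-\nabla\ell_N|\le\tfrac12|\nabla\ell_N|\quad\text{on }\Theta_1 .
$$

On the event in (i), $\vartheta_n\in\Theta_1$ for all large $n$. Then (6.18) gives
$$
\ell_N(\vartheta_n)-\ell_N(\vartheta_{n-1})\ge\tfrac14\gamma_n|\nabla\ell_N(\vartheta_{n-1})|^2-C\gamma_n\big(|\varepsilon_{n-1}|^2+\gamma_n\big).
$$
By (6.19), $\sum\gamma_n|\nabla\ell_N(\vartheta_{n-1})|^2<\infty$. Since $\sum\gamma_n=\infty$, the lower limit of $|\nabla\ell_N(\vartheta_n)|$ is zero. Its increments are $\mathcal O(\gamma_n)$, so each late crossing of a fixed interval in $(0,\infty)$ adds at least a fixed amount to the series. Hence $\nabla\ell_N(\vartheta_n)\to0$. There are finitely many zeros and $\vartheta_n-\vartheta_{n-1}\to0$, so $\vartheta_n$ converges to one of them, and so does $\theta_n$.

*Proof of (ii).* By (6.14) there are $r_0,c_0>0$, independent of large $N$, such that
$$
(\theta-\theta_N^*)^{\mathrm T}h_N(\theta)\le-2c_0|\theta-\theta_N^*|^2\quad\text{for }|\theta-\theta_N^*|\le r_0 .
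$$
When $\vartheta_{n-1}$ lies in this ball and $\gamma_n$ is small, (6.18) gives
$$
|\vartheta_n-\theta_N^*|\le(1-c_0\gamma_n)|\vartheta_{n-1}-\theta_N^*|+C\gamma_n|\varepsilon_{n-1}|. \tag{6.20}
$$
Suppose that $|\theta_0-\theta^*|\le r_0/2$ and that $n_0$ is large. If $\sup_n|\varepsilon_n|\le c_0r_0/C$, then $\vartheta_n$ never leaves the ball, and (6.19) and (6.20) force convergence to $\theta_N^*$. By Lemma 6.10(a) with $r=4$, this condition fails with probability at most $C'\sum_n\gamma_n^2$, which tends to zero as $n_0\to\infty$.

On $\mathcal E$, (6.20) holds for all large $n$. Since $n\gamma_n\to\infty$, it implies $|\theta_n-\theta_N^*|=\mathcal O(n^{-\alpha'})$. Let $\mathsf A_N=\nabla h_N(\theta_N^*)$. Linearizing $h_N$ gives
$$
\gamma_k^{-1}(\theta_k-\theta_{k-1})=\mathsf A_N(\theta_{k-1}-\theta_N^*)+e_k+\mathcal O(k^{-2\alpha'}).
$$
Sum over $k\le n$. By summation by parts, the left side is $\mathcal O(n^{\alpha-\alpha'})=o(\sqrt n)$. The remainders also sum to $o(\sqrt n)$. Thus, almost surely on $\mathcal E$,
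$$
\sqrt n\,(\widehat\theta_n-\theta_N^*)=-\mathsf A_N^{-1}n^{-1/2}\sum_{k\le n}e_k+o(1).
$$
Lemma 6.10(c) gives the CLT, with $\Sigma_N^{K,M}=\mathsf A_N^{-1}\Gamma_N(\theta_N^*)\mathsf A_N^{-\mathrm T}$.

*Proof of (iii).* By (6.14), $\mathsf A_N\to-I$. The functions $\Gamma,J,\sigma^2$ are continuous, so it suffices to prove that, uniformly in $\theta$,
$$
\Gamma_N\longrightarrow\Gamma+\frac{\mathbf 1_{\{K=1\}}}M\,\frac{\sigma^2}\Lambda J. \tag{6.21}
$$
Hold $\theta$ fixed, and split $\operatorname{Cov}(\sum_{l<n}H_l)$ by conditioning on the observations and on the positions of all $M$ systems.

By (6.11), the conditional mean is the average over the systems of $\sum_{l<n}\overline H_l$. By (6.15) and the Cauchy–Schwarz inequality, its covariance divided by $n$ is within $CN^{-1/2}\log N$ of $\Gamma$ for large $n$.

The systems are conditionally independent. By (6.5), the mean conditional covariance is therefore
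$$
\frac1M\,\mathbb E\sum_{k=1}^{n-1}\sum_iz_k(i)^2V_k(i),\qquad z_k=\sum_{l=k}^{n-1}c_lB_l\cdots B_{k+1}, \tag{6.22}
$$
computed for one system. By (6.2), $|z_k(i)|\le C/N$. If $K\ge2$, Lemma 6.5(b) bounds (6.22) by $Cn/N$, and (6.21) follows.

Let $K=1$. The $l$th summand of $z_k$ equals $a_{k,l}^{g_l}/\eta_l^N(g_l)-a_{k,l}^1$. By Lemmas 6.2 and 6.3, $N$ times its $i$th entry is within $C/\sqrt N$, in $\mathbb L_1$, of
$$
\overline Q_{k,l}\big(g_l/\eta_l(g_l)-1\big)(X_k^i)=(G_{k,l+1}-G_{k,l})(X_k^i).
$$
Both quantities are $\mathcal O(\lambda^{l-k})$, by (6.2). The sum over $l$ telescopes, so
$$
\mathbb E^y\big|Nz_k(i)-(G_{k,n}(X_k^i)-1)\big|\le CN^{-1/2}\log N .
$$
By (6.4) and Lemma 6.1, $N|z_k|^2$ averages to $\sigma^2$.

By Lemma 6.5(a), the quantity (6.22) divided by $n$ equals
$$
\frac1{Mn}\sum_{k=1}^{n-1}\mathbb E\Big[N|z_k|^2\,\frac{v_{k-1}}N\Big]+\mathcal O(1/N).
$$
For $k>N$, (6.7) gives $\mathbb E|v_{k-1}/N-J/\Lambda|\le Ce^{-k/N}+o(1)$ as $N\to\infty$, uniformly in $k$, $n$ and $\theta$. Letting $n\to\infty$ and then $N\to\infty$ yields $\sigma^2J/(M\Lambda)$. This proves (6.21), and hence the theorem. ∎
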